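\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,enumitem}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks,hypertexnames=false]{hyperref}
\setlist{itemsep=0.25em,topsep=0.4em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\algrenewcommand\textproc{\texttt}
\newcommand{\PMC}{\mathrm{PMC}}
\newcommand{\Extend}{\texttt{Extend}}
\newcommand{\Search}{\texttt{Search}}
\newcommand{\Insert}{\texttt{Insert}}
\newcommand{\Split}{\texttt{Split}}
\newcommand{\Step}{\texttt{Step}}
\newcommand{\Augment}{\texttt{Augment}}

\title{Enumerating Small Potential Maximal Cliques\\ with Single-Exponential Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
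A \emph{potential maximal clique} (PMC) of a graph is a maximal clique of one
of its minimal triangulations. Kenig recently showed that, in an $n$-vertex
graph, the PMCs of size at most $k$ that contain a given set $I$ and avoid a
given set $O$ can be listed with delay $2^{O(k^3)}n^4\log n$. We give a
deterministic algorithm that finds one such PMC, or reports that there is none,
in time $2^{O(k)}n^2$, and then lists the others with delay $2^{O(k)}n$. For
the search problem, time $2^{o(k)}n^{O(1)}$ would yield a subexponential
algorithm for satisfiability, and the factor $n^2$ is necessary when the input
is an adjacency matrix.

Our main tool applies to any unknown set $X$ of at most $k$ vertices and any $h$
terminals. With $O(k+h)$ yes/no questions, we find a subset of $X$ and a family
of connected sets avoiding $X$, which together cover the terminals, such that
each remaining component of the graph is adjacent to at most two of the
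connected sets. We use this decomposition to reduce the search for a PMC to
independent choices of important separators.
\end{abstract}

\section{Introduction}\label{sec:intro}

A graph is \emph{chordal} if all its induced cycles are triangles. A
\emph{minimal triangulation} of $G$ arises by adding an inclusion-minimal set of
edges that makes $G$ chordal, and the maximal cliques of the minimal
triangulations are the \emph{potential maximal cliques} (PMCs) of $G$.
Bouchitt\'e and Todinca~\cite{bt} showed that treewidth and minimum fill-in can
be computed in polynomial time once the PMCs are listed, and Fomin, Todinca, and
Villanger~\cite{ftv} extended the method to many induced-subgraph problems.
Producing the list is the expensive step in practice~\cite{kbj}. When only
decompositions of width less than $k$ are of interest, it is enough to list the
PMCs with at most $k$ vertices.

Kenig~\cite{kenig} gave the first algorithm with fixed-parameter delay for this
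task. It rests on a constrained search problem called \Extend: given $G$, $k$,
and sets $I,O\subseteq V(G)$, find a PMC $\Omega$ with $|\Omega|\le k$,
$I\subseteq\Omega$, and $\Omega\cap O=\emptyset$, or report that there is none.
We call such a set $\Omega$ a \emph{solution}.

\paragraph{Our results.}
We make the dependence on $k$ single-exponential and lower the dependence on $n$
at the same time.

\begin{theorem}[Main result]\label{thm:main}
Let $G$ be an $n$-vertex graph, let $k\ge1$, and let $I,O\subseteq V(G)$. Then
\Extend{} can be solved deterministically in time
\[
 2^{O(k)}n^2 .
\]
After preprocessing in time $2^{O(k)}n^2$, all solutions can be listed without
repetition with delay $2^{O(k)}n$. In particular, if there are $M$ solutions,
the total time is $2^{O(k)}n(n+M)$.
\end{theorem}

The best previous bound, for both the search time and the delay, was
$2^{O(k^3)}n^4\log n$~\cite{kenig}. The earlier algorithm of Fomin and
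Villanger~\cite{fv} has an exponent of $n$ that grows with $k$, and the
output-linear algorithm of Berg\'e, Limouzy, and Schivre~\cite{bls} lists PMCs
of all sizes. For minimal separators of size at most $k$, without constraints,
single-exponential delay is due to Korhonen~\cite{korhonen}.

Theorem~\ref{thm:lower} complements both factors of the search bound. An
algorithm with running time $2^{o(k)}n^{O(1)}$ would decide formulas with $s$
variables and clauses in time $2^{o(s)}$, and $\Omega(n^2)$ entries of an
adjacency matrix must be read even for $k=1$. The first statement is a
reduction, and does not depend on the status of the Exponential Time Hypothesis
(see the discussion in~\cite{kumabe}). It uses the set $I$. We do not know
whether the exponential factor is needed when $I=\emptyset$, nor whether the
factor $n^2$ is needed for sparse graphs given by adjacency lists.

\paragraph{Decomposing a graph around an unknown set.}
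We fix a solution $\Omega$ and let the algorithm ask $O(k)$ yes/no questions
about it; afterwards we try all sequences of answers. The questions reveal a set
$K\subseteq\Omega$ and some connected sets disjoint from $\Omega$, called
\emph{hubs}, such that each remaining component of $G$, called a \emph{piece},
is adjacent to at most two hubs (Theorem~\ref{thm:insert}). This step uses no
property of PMCs. It is related in spirit to treewidth reduction~\cite{mor} and
flow augmentation~\cite{kkpw}. Its proof combines the classical branching on a
furthest minimum cut~\cite{marx,cll} with a lightest-first merging order, as in
union by size. Kumabe~\cite{kumabe} recently obtained single-exponential
algorithms for edge cuts with two sides through unbreakable decompositions, and
pointed to cuts with many parts as an obstacle. Here $G-\Omega$ may have many
components, and we use neither unbreakability nor dynamic programming.

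\paragraph{Making the hidden vertices two-sided.}
Since every two vertices of a PMC are joined by a path through its complement,
the pieces that meet $\Omega$ are strongly restricted. Starting from a single
well-chosen vertex of $\Omega$, its \emph{anchor}, we refine the decomposition
until every vertex of $\Omega\setminus K$ is adjacent to exactly two components
of $G-\Omega$ that contain hubs. These pairs of components intersect one
another, so they form a star or a triangle.

\paragraph{Replacing the hidden vertices.}
In at most three components we then find a connected subset that is adjacent to
all the neighbors of the component in $K$. In each piece we push the separator
formed by $\Omega$ towards such a subset, until it is an important separator.
The result is again a solution. Korhonen~\cite{korhonen} used such pushing to
keep prescribed vertices in a minimal separator, and protecting a connected
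subgraph before cutting is the approach to cut-uncut problems
in~\cite{kenigcp}. We obtain a procedure $\Search(y,I,O)$ that runs in time
$2^{O(k)}n$ on a sparsified graph. It returns either \texttt{No} or a solution
containing $y$, and it returns a solution whenever some solution has anchor $y$
(Theorem~\ref{thm:search}). Trying every $y$ solves \Extend.

\paragraph{From constrained search to enumeration.}
As in~\cite{kenig}, we use the Lawler--Murty scheme~\cite{lawler,murty} and the
fact that no PMC properly contains another. If $\Omega$ is a solution for
$(I',O')$ and $\Omega\setminus I'=\{x_1,\dots,x_t\}$, then each other solution
for $(I',O')$ satisfies exactly one of the constraint pairs
\begin{equation}\label{eq:children}
 \bigl(I'\cup\{x_1,\dots,x_{j-1}\},\ O'\cup\{x_j\}\bigr),\qquad 1\le j\le t .
\end{equation}
To save a factor of $n$ in the delay, we run one copy of the scheme for each
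$y$. The preprocessing sparsifies $G$ by Lemma~\ref{lem:sparse}, calls
$\Search(y,I,O)$ for all $y$, and puts each successful call, with its result, on
a stack. A \emph{move} pops a call, runs \Search{} with the same $y$ on the at
most $k$ pairs~\eqref{eq:children}, and pushes the successful calls.

The anchor of a PMC does not depend on the constraints, so every solution is
popped in the copy of its anchor. A solution is popped at most once per copy,
and only in the copies of its own vertices. Hence $jk$ moves meet at least $j$
distinct solutions. We recognize new solutions with a trie, in time $O(kn)$
each, and append them to a queue. We output one queued solution after every $k$
moves, and output the rest of the queue when the stack is empty. This proves
Theorem~\ref{thm:main} from Theorem~\ref{thm:search}. If earlier outputs must
not be stored, a single copy of the scheme that calls \Extend{} gives delay
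$2^{O(k)}n^2$.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and states the results we cite.
Sections~\ref{sec:insert}--\ref{sec:count} present and analyze the
decomposition. Section~\ref{sec:contacts} shows how to find the contacts of an
unknown component with known vertices. Sections~\ref{sec:twosided}
and~\ref{sec:exchange} apply these tools to PMCs, and Section~\ref{sec:search}
assembles \Search. The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs and separators.}
Graphs are finite, simple, and undirected. We write $n=|V(G)|$ and $m=|E(G)|$,
and fix an order of $V(G)$. For $A\subseteq V(G)$, let $N(A)$ be the set of
vertices outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$. Two
disjoint sets are \emph{adjacent} if an edge joins them. Components are viewed
as vertex sets, and a component $D$ of $G-X$ is \emph{full} if $N(D)=X$. For a
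connected set $S$ disjoint from $X$, let $C_S(G-X)$ be the component of $G-X$
containing $S$. For disjoint connected sets $S,T$, an \emph{$S,T$-separator} is
a set $X$ disjoint from $S\cup T$ with $C_S(G-X)\ne C_T(G-X)$. It is
inclusion-minimal if and only if these two components are full.

The next lemma is the standard bound on important separators. Vertices that may
not be deleted are handled by replacing each of them with $c+1$ twins.

\begin{lemma}[{\cite{marx,cll}, \cite[Chapter~8]{book}}]\label{lem:important}
Let $S,T$ be disjoint connected sets in $G$, let $O\subseteq V(G)$, and let
$c\ge0$. In time $2^{O(c)}(n+m)$ one can list at most $4^c$ minimal
$S,T$-separators, each of size at most $c$ and disjoint from $O$, with the
following property. For every $S,T$-separator $X$ of size at most $c$ disjoint
from $O$, some listed $Z$ satisfies $C_S(G-X)\subseteq C_S(G-Z)$.
\end{lemma}

We also use basic facts about flows with unit vertex capacities. Given a flow,
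one linear-time search finds either an augmenting path or the minimum cut whose
source side is largest. Augmentation never cancels flow that leaves a source or
enters a sink. The function $A\mapsto|N(A)|$ is submodular.

\paragraph{Potential maximal cliques.}
We work only with the following characterization.

\begin{lemma}[{\cite[Theorem~3.15]{bt}}]\label{lem:pmc}
A nonempty set $\Omega\subseteq V(G)$ is a PMC if and only if $G-\Omega$ has no
full component and every two vertices of $\Omega$ are joined by a path with no
interior vertex in $\Omega$.
\end{lemma}

The second requirement is the \emph{pair condition}. It implies that every
proper subset of a PMC has a full component, so no PMC properly contains
another. Both requirements can be tested in time $O(k^2(n+m))$ when
$|\Omega|\le k$.

\begin{lemma}\label{lem:sparse}
In time $O(n^2)$ one can find a spanning subgraph $G'$ of $G$ that has at most
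$(k+1)n$ edges and the same PMCs of size at most $k$.
\end{lemma}
\begin{proof}
Nagamochi and Ibaraki~\cite{ni} compute in linear time a spanning subgraph $G'$
with at most $(k+1)n$ edges in which the ends of every omitted edge are joined
by $k+1$ internally disjoint paths. So $G-X$ and $G'-X$ have the same components
whenever $|X|\le k$. These components determine whether a set $\Omega$ of size
at most $k$ is a PMC. Indeed, $x\in\Omega$ is adjacent to a component $D$ of
$G-\Omega$ if and only if $x$ and $D$ lie in one component of
$G-(\Omega\setminus\{x\})$, and the pair condition holds for $x,y$ if and only
if they lie in one component of $G-(\Omega\setminus\{x,y\})$.
\end{proof}

\paragraph{Algorithmic conventions.}
Our procedures may ask yes/no \emph{questions} about a fixed unknown vertex set.
Choosing among $r$ listed options counts as $\lceil\log_2r\rceil$ questions, and
asking for an integer $c\ge0$ counts as $c+1$ questions. All answers are assumed
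to be true until Section~\ref{sec:search}, where the questions are replaced by
exhaustive branching.

\section{Decomposing a graph around an unknown set}\label{sec:insert}

Given disjoint sets $K,U\subseteq V(G)$, we call the components of $G[U]$
\emph{hubs} and the components of $G-(K\cup U)$ \emph{pieces}.

\begin{theorem}[Two hubs per piece]\label{thm:insert}
Let $X\subseteq V(G)$ be an unknown set with $|X|\le k$. There is a
deterministic procedure \Insert{} that maintains sets $K\subseteq X$ and
$U\subseteq V(G)\setminus X$, which start empty and only grow. After each call
$\Insert(v)$, we have $v\in K\cup U$ and every piece is adjacent to at most two
hubs. Any $h$ calls, which may be chosen adaptively, ask $O(k+h)$ questions in
total, take time $(k+h)^{O(1)}(n+m)$, and leave $O(k+h)$ hubs.
\end{theorem}

A path between two hubs either avoids $X$, and then merges them, or meets $X$.
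At most $k$ disjoint paths meet $X$, so each new disjoint path is progress. The
difficulty is to pay for the questions that lead to such a path. We describe the
procedure here, prove it correct in Section~\ref{sec:correct}, and count its
questions in Section~\ref{sec:count}.

\subsection{Classes, cells, and threads}

The procedure keeps a set $W\subseteq U$, partitioned into \emph{classes}. Each
class lies within one hub, and each hub contains a class. A vertex that is put
into $W$ is also put into $U$. After an operation that enlarges $W$, the classes
become those of the finest partition that keeps every old class together and
keeps adjacent vertices of $W$ together. A class is \emph{new} if it contains no
old class.

The components of $G-(K\cup W)$ are \emph{cells}. Each cell has a \emph{primary}
and a \emph{secondary} class, both initially undefined, and all other classes
are \emph{ordinary} for it. A union of classes inherits the roles of its parts.
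When a cell loses vertices, the resulting cells inherit its primary and
secondary classes, with one exception given at the end of this section.

The procedure also keeps a family of paths called \emph{threads}. Both ends of a
thread lie in $W$, and its interior lies in a cell and meets $X$. Different
threads have disjoint interiors. Hence, if there are $\tau$ threads,
\begin{equation}\label{eq:packing}
 |K|+\tau\le k .
\end{equation}
Ends of different threads count as different objects even when they are at the
same vertex. Every class has a \emph{weight}: a new class has weight one, each
newly created end adds one to the weight of its class, and weights add when
classes are united. A class containing $d$ ends thus has weight at least $d+1$.

\subsection{Splitting a thread}

For an interior vertex $v$ of a thread $P$, the operation $\Split(v)$ asks
whether $v\in X$. If so, it asks the same about the following vertices of $P$,
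in each of the two directions, until it meets a vertex outside $X$. Every tested
vertex is put into $K$ or $W$, according to the answer. The untested interior
vertices of $P$ form the interiors of at most two subpaths with both ends in
$W$. For each subpath we ask whether its interior meets $X$. If so, the subpath
becomes a thread; if not, its interior is put into $W$. The path $P$ itself is
no longer a thread.

The split is \emph{quiet} if $v\notin X$, only one thread results, and no two
classes are united. Its only effect is then that one end of $P$ slides along $P$
to $v$, and the vertices it passes join its class. We regard the shortened
thread and its two ends as the same objects as before.

The call $\Insert(v)$ does nothing if $v\in K\cup W$, and calls $\Split(v)$ if
$v$ is an interior vertex of a thread. Otherwise it asks whether $v\in X$ and
puts $v$ into $K$ or $W$. Then, as long as some cell is adjacent to at least
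three classes, it performs a \emph{round} on such a cell.

\subsection{A round}

During a round on a cell $Q$, we consider only the threads with interior in $Q$,
and the words primary, secondary, and ordinary refer to $Q$. Every vertex of $Q$
that is still outside $K\cup W$ is either \emph{active} or \emph{frozen}, and
each frozen vertex is \emph{owned} by a class. At the start all of $Q$ is
active. A thread is active if it has an active vertex. A class is active if it
has an active neighbor or contains an end of an active thread.

While there is an active ordinary class, we choose one of minimum weight, say
$A$, and call $\Step(A)$ of Algorithm~\ref{alg:step}. This call uses the
following network $\mathcal N(A)$. Let $P_1,\dots,P_d$ be the active threads
with exactly one end in $A$, directed away from $A$.
\begin{itemize}
\item The sources are the vertices of $A$ and the active vertices of threads
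with both ends in $A$.
\item The sinks are the vertices of $W\setminus A$ and the active vertices of
threads with no end in $A$.
\item Every other active vertex has capacity one. Frozen vertices are absent.
\item The network has every edge of $G$ that joins an active vertex to an active
vertex or to $W$. In addition, a frozen initial or final segment of the interior
of $P_j$ is represented by one edge, from that end of $P_j$ to the nearest
active vertex on $P_j$. Edges have unbounded capacity.
\end{itemize}
By Lemma~\ref{lem:frozen} below, the active vertices of a thread are
consecutive. So $P_1,\dots,P_d$ form a flow of value $d$. We read paths of the
network as paths of $G$ by expanding the frozen segments.

\begin{algorithm}[htbp]
\caption{One step of a round}\label{alg:step}
\begin{algorithmic}[1]
\Procedure{Step}{$A$}
 \If{the flow $P_1,\dots,P_d$ is not maximum in $\mathcal N(A)$}
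   \State $\Augment(A)$; \Return
 \EndIf
 \State $Z\gets$ the minimum cut with the largest source side
 \State $R\gets$ the active vertices reachable from the sources avoiding $Z$, including active sources
 \State freeze $R$ with owner $A$\label{line:freeze}
 \If{$d\ge1$}
   \State $\Split(z)$, where $z$ is the vertex of $Z$ on $P_1$
   \If{the split was quiet and $P_1$ is still active}
     \State $\Augment(A)$ in the updated network\label{line:second}
   \EndIf
 \EndIf
\EndProcedure
\Statex
\Procedure{Augment}{$A$}
 \State augment from a source $s$ to a sink $t$, and let $P'_1,\dots,P'_{d+1}$ be the new flow paths
 \For{$v=s,t$}
   \If{$v$ is active}
     \State $\Split(v)$; \textbf{if} the split was not quiet \textbf{then return}
   \EndIf
 \EndFor
 \If{the interior of every $P'_j$ meets $X$}\label{line:test}\Comment{one question}
   \State replace the threads $P_1,\dots,P_d$ by $P'_1,\dots,P'_{d+1}$\label{line:replace}
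 \Else
   \State ask for an index $j$ such that $P'_j$ avoids $X$\label{line:index}
   \State add $P'_j$ to $U$ and unite the classes of its ends; leave $W$ and the threads unchanged\label{line:unite}
 \EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

The round ends when no ordinary class is active. At that point, each cell that
consists of frozen vertices with an ordinary owner $C$ receives $C$ as its
primary class and the primary class of $Q$ as its secondary class. We call this
the \emph{change of roles}. The marks active and frozen are then erased.

\section{Correctness of \Insert}\label{sec:correct}

We first check that \Augment{} preserves the properties of threads and classes.
The new paths use all the first and last edges of the old ones, together with
one further edge out of $s$ and one further edge into $t$. If
line~\ref{line:test} is reached, any splits at $s$ and $t$ were quiet, so now
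$s\in A$ and $t\in W\setminus A$. These splits changed only threads other than
$P_1,\dots,P_d$, and the interiors of the new paths avoid those threads. Hence
every $P'_j$ leads from $A$ to another class, and their interiors avoid
$K\cup W$, one another, and all other threads. Line~\ref{line:replace} therefore
yields a valid family of threads, which keeps all old ends and has two new ones.
Line~\ref{line:unite} unites two different classes and places them in one hub.

\begin{lemma}\label{lem:frozen}
The following hold throughout a round.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Adjacent frozen vertices have the same owner.
\item If an active vertex has a frozen neighbor owned by $C$, then it is the
first active vertex of some thread, read from an end in $C$.
\item For every frozen vertex $v$ of a thread, the thread has an end $e$ such
that all interior vertices between $e$ and $v$ are frozen, $e$ lies in the owner
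of $v$, and $e$ has been in an ordinary class at some time during the round.
\end{enumerate}
At the end of the round, a cell that contains a frozen vertex with an ordinary
owner $C$ consists of frozen vertices owned by $C$, and each of its threads has
an end in $C$.
\end{lemma}
\begin{proof}
Initially nothing is frozen, and uniting classes preserves all three properties.
A split takes place at an active vertex. Each resulting thread is a subpath that
starts at an old end, and reading from that end we meet the same frozen vertices
and the same first active vertex, as far as they remain outside $K\cup W$.
Line~\ref{line:replace} keeps the first and last edges of the flow. So it keeps
each old end together with its frozen segment and its first active vertex.

It remains to consider line~\ref{line:freeze}. The cut $Z$ has exactly one
vertex on each $P_j$ and no other vertices. The set $R$ contains the active
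vertices of $P_j$ before $Z$ and no others of $P_j$. It contains all active
vertices of threads with both ends in $A$, and no sink. This gives (F3). Suppose
that $v$ is the first active vertex of a thread read from an end outside $A$.
Then $v$ is a sink or the last active vertex of some $P_j$, so $v\notin R$. By
(F2), no vertex of $R$ has a frozen neighbor with an owner other than $A$, which
gives (F1). A neighbor of $R$ that remains active belongs to $Z$, and it is now
the first active vertex of some $P_j$. A vertex that was the first active vertex
from some end, and remains active, is still the first. This gives (F2).

At the end of the round an ordinary class $C$ is inactive. By (F2) the vertices
it owns have no active neighbor, so (F1) and (F3) give the last statement.
\end{proof}

\begin{lemma}\label{lem:augment}
When line~\ref{line:second} is reached, the flow in the updated network is not
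maximum.
\end{lemma}
\begin{proof}
After line~\ref{line:freeze}, $z$ is the first active vertex of $P_1$. Since
$P_1$ stays active, it was the end in $A$ that slid to $z$. So $z$ is now a
source, and the sinks are unchanged. As the split was quiet, $z$ has no neighbor
in $W\setminus A$.

Suppose that the updated network has a cut $Z'$ of size $d$. Take a path from a
source to a sink in the old network, and let $z'$ be its last vertex in $Z$. The
part of the path from $z'$ onwards avoids $R$, so it is present in the updated
network. There, $z'$ is a source or is joined to one by an edge. Hence this part
meets $Z'$. Thus $Z'$ is also a minimum cut of the old network. It avoids
$R\cup\{z\}$, so its source side contains $R\cup\{z\}$, contrary to the choice
of $Z$.
\end{proof}

\begin{lemma}\label{lem:twohubs}
If every cell is adjacent to at most two classes, then every piece is adjacent
to at most two hubs.
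\end{lemma}
\begin{proof}
Since $W\subseteq U$, a piece lies in some cell $Q$. Let $H$ be a hub adjacent
to the piece. Then $H$ meets $N[Q]$, is connected, avoids $K$, and meets $W$. So
it contains a vertex of $W\cap N(Q)$, and hence a class adjacent to $Q$.
\end{proof}

\section{Total number of questions}\label{sec:count}

Consider $h$ calls to \Insert. An \emph{event} is the initial operation of such
a call, a split that is not quiet, or an execution of line~\ref{line:replace} or
line~\ref{line:unite}. Every call to \Augment{} contains an event.

\begin{lemma}\label{lem:events}
There are $O(k+h)$ events. The number of new classes, the number of ends
created, and the total weight of the classes are also $O(k+h)$.
\end{lemma}
\begin{proof}
Only events create classes or ends, and each creates at most two of either kind.
The quantity $2|K|+\tau$ never decreases, and is at most $2k$
by~\eqref{eq:packing}. Apart from the $h$ initial operations, each event either
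increases this quantity, or lowers the number of classes without creating any.
There are at most $2k$ events of the first kind, and therefore at most $2(2k+h)$
of the second.
\end{proof}

\begin{lemma}\label{lem:roles}
There are $O(k+h)$ steps that have $d\ge1$ and contain no event. The sum of $d$
over all executions of line~\ref{line:unite} that unite $A$ with a primary or
secondary class is $O(k+h)$.
\end{lemma}
\begin{proof}
Give an end of a thread \emph{cost} $0$ if its class is primary for the cell of
the thread, otherwise cost $1$ if its class is secondary, and otherwise cost
$3$. During a round, use the roles of $Q$. Uniting classes raises no cost. By
Lemma~\ref{lem:frozen}, a thread affected by a change of roles has an end whose
cost falls from $3$ to $0$. The cost of its other end rises by at most $2$, so
the cost of the thread falls by at least $1$. The total cost therefore rises
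only when ends are created. By Lemma~\ref{lem:events}, its decreases sum to
$O(k+h)$.

Uniting the ordinary class $A$ with a primary or secondary class lowers the
total cost by at least $2d$. This proves the second claim.

A step with $d\ge1$ and no event makes $P_1$ inactive, and an inactive thread is
not changed again in that round. By (F3), this thread has an end $e$ that lies
in the owner of its interior and had cost $3$ at some time in the round. If the
owner is ordinary when the round ends, the change of roles lowers the cost of
the thread. Otherwise the cost of $e$ has already fallen during the round.
Different steps are charged in this way to different decreases.
\end{proof}

\begin{lemma}\label{lem:index}
Line~\ref{line:index} asks $O(k+h)$ questions in total.
\end{lemma}
\begin{proof}
One execution asks $\lceil\log_2(d+1)\rceil\le d$ questions. By
Lemma~\ref{lem:roles}, we need only consider the case in which $A$ is then
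united with an ordinary class $C$. At the start of the step, $C$ had an active
neighbor or contained an end of an active thread. By the choice of $A$, the
weights $a$ of $A$ and $c$ of $C$ satisfy $d+1\le a\le c$. So at most $2\sqrt a$
questions are asked.

Consider the sum of the square roots of the weights of all classes. The union
lowers it by $\sqrt a+\sqrt c-\sqrt{a+c}\ge\sqrt a/2$. No union raises it, and
each added unit of weight raises it by at most one. The claim follows from
Lemma~\ref{lem:events}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insert}]
Call a step \emph{idle} if $d=0$ and it contains no event. An idle step asks no
question, and by Lemmas~\ref{lem:events} and~\ref{lem:roles} there are $O(k+h)$
other steps. A step or an initial operation asks $O(1)$ questions, plus one for
each vertex it adds to $K$, plus those of line~\ref{line:index}. With
Lemma~\ref{lem:index}, this gives $O(k+h)$ questions.

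An idle step makes $A$ inactive, and $A$ stays inactive in that round until it
is united with another class. So a round has $O(k+h)$ idle steps. The first step
of a round is not idle: the whole connected cell is active and is adjacent both
to $A$ and to another class, so the maximum flow is positive. Every round has a
first step, since one of three adjacent classes is ordinary. Hence there are
$O(k+h)$ rounds. Each step, and each search for a cell adjacent to three
classes, takes linear time. The procedure thus stops within the stated time, and
then Lemma~\ref{lem:twohubs} applies. Finally, there are no more hubs than
classes.
\end{proof}

\section{Finding the contacts of a component}\label{sec:contacts}

A known vertex of $X$ may have many neighbors, so we cannot afford to ask which
of them lie in a given component of $G-X$. The next lemma finds one such
neighbor for all known vertices at once.

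\begin{lemma}\label{lem:contacts}
Let $X$ be unknown with $|X|\le k$, and let $D$ be a component of $G-X$. Given
$K\subseteq X$ and a vertex $v\in D$, we can find a set $A\subseteq D$ of size
$O(k)$ with $N(D)\cap K\subseteq N(A)$, using $O(k)$ questions and time
$O(k(n+m))$.
\end{lemma}
\begin{proof}
Let $H=G-K$. We maintain $A\subseteq D$, initially $\{v\}$, and
$F\subseteq V(H)\setminus D$, initially empty. We also maintain a \emph{fan}:
paths in $H$ from $A$, one to each vertex of $F$, that are disjoint outside $A$.
Each of them meets $X$, so $|F|\le k$. When a vertex of a fan path is added to
$A$, we shorten the path to start there.

Let $T$ be the set of vertices of $H$ that have a neighbor in $K\setminus N(A)$.
It is disjoint from $A$, only shrinks, and changes at most $k$ times. View the
fan as a flow from $A$ to $F\cup T$ in which every vertex outside $A$ has
capacity one, and repeat the following.
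\begin{enumerate}[label=(\alph*)]
\item Suppose that the flow can be augmented. This gives a fan for $F\cup\{t\}$,
for some $t\in T\setminus F$. Ask whether $t\in D$. If so, add $t$ to $A$ and
keep the old fan. If not, add $t$ to $F$ and take the new fan.
\item Otherwise, let $R$ be the largest set with
$A\subseteq R\subseteq V(H)\setminus(F\cup T)$ for which $|N_H(R)|$ attains its
minimum, which is $|F|$. Then $N_H(R)$ consists of one vertex from each fan
path. If $N_H(R)=F$, stop. Otherwise pick $z\in N_H(R)\setminus F$ and ask
whether $z\in D$. If so, add $z$ to $A$. If not, truncate its path at $z$ and
let $z$ replace the old endpoint in $F$.
\end{enumerate}
When we stop, the connected set $D$ meets $R$ and avoids $N_H(R)$, so
$D\subseteq R$. Hence $D\cap T=\emptyset$, which means that
$N(D)\cap K\subseteq N(A)$.

We show that there are $O(k)$ iterations. An iteration of type (a) changes $T$
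or increases $|F|$, so there are at most $2k$ of them. After a positive answer
in (b), either $T$ changes, or the maximality of $R$ forces the next iteration
to be of type (a). So there are at most $3k$ such answers.

To count negative answers in (b), let $R$ and $R'$ come from two consecutive
iterations of type (b), and let $F$ be as in the first. Every vertex that enters
the set of endpoints in between lies in $N_H(R)$ or in $T$, so $R$ avoids the
sinks of the second iteration. The set $R\cap R'$ contains the earlier $A$ and
avoids $F$, so $|N_H(R\cap R')|\ge|F|=|N_H(R)|$. Submodularity gives
$|N_H(R\cup R')|\le|N_H(R')|$, and hence $R\subseteq R'$.

Now let $z$ receive a negative answer in (b). While $z$ is an endpoint, it is
outside every later set $R'$ and has a neighbor in it. So $z$ is the vertex of
$N_H(R')$ on its path, and this path is not truncated. Thus $z$ remains an
endpoint forever, and there are at most $k$ such vertices.
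\end{proof}

\section{Making the hidden vertices two-sided}\label{sec:twosided}

In this section and the next, the unknown set is a solution $\Omega$, and $K,U$
are maintained by Theorem~\ref{thm:insert} with $X=\Omega$. We make $O(k)$
insertions in all, so there are always $O(k)$ hubs.

We call the components of $G-\Omega$ \emph{regions}. Each hub lies in a region,
and a region is \emph{open} if it contains a hub. The vertices of
$\Omega\setminus K$ are \emph{hidden}. For a hidden vertex $x$, let $\sigma(x)$
be the set of open regions adjacent to $x$. Insertions can only enlarge this
set. The pair $(K,U)$ is \emph{two-sided} if $|\sigma(x)|=2$ for every hidden
$x$. A region $D$ is \emph{shielded from} a vertex $y\in K\setminus N(D)$ if no
piece that contains a vertex of $N(D)$ is adjacent to $y$.

\begin{theorem}\label{thm:twosided}
Given $I$ and the anchor $y$ of $\Omega$, defined in Section~\ref{sec:anchor},
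we can reach a two-sided pair $(K,U)$ with $I\cup\{y\}\subseteq K$, using $O(k)$
insertions, $O(k)$ questions, and time $2^{O(k)}(n+m)$. Moreover, if hidden
vertices exist and all have the same set $\sigma(x)$, then we know a hub of a
region in this set that is shielded from some vertex of $K$.
\end{theorem}

\subsection{Open regions and shields}

\begin{lemma}\label{lem:sigma}
Let $x$ be a hidden vertex in a piece $Q$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every region in $\sigma(x)$ contains a hub adjacent to $Q$. In particular,
$|\sigma(x)|\le2$.
\item Every vertex of $\Omega\setminus N[Q]$ is adjacent to a region in
$\sigma(x)$. In particular, $\sigma(x)\cap\sigma(x')\neq\emptyset$ for every
hidden vertex $x'\notin Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), follow a path from $x$ through the region to its first vertex in $U$.
For (2), let $u\in\Omega\setminus N[Q]$ and take an $x,u$-path given by the pair
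condition. Its first vertex outside $Q$ is not $u$. So this vertex is interior,
avoids $K$, and lies in $U$. The region containing the interior of the path is
therefore open.
\end{proof}

By (1), a two-sided pair stays two-sided under further insertions, and the sets
$\sigma(x)$ of the vertices that remain hidden do not change.

\begin{lemma}\label{lem:shield}
Suppose that we know a vertex $v$ of a region $D$, a vertex
$y\in K\setminus N(D)$, and a set $L\subseteq K\setminus\{y\}$. Let
$c=|N(D)\setminus L|$. With $O(c+1)$ questions we can find at most $c$ vertices
whose insertion makes $D$ shielded from $y$, permanently.
\end{lemma}
\begin{proof}
The set $N(D)\setminus L$ separates $v$ from $y$ in $G-L$, and leaves $D$ as the
component of $v$. Ask for $c$ and apply Lemma~\ref{lem:important} in $G-L$, with
no excluded vertices. Ask for a listed separator $Z$ such that
$R=C_{\{v\}}(G-(L\cup Z))$ contains $D$, and insert the vertices of $Z$. From
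now on every piece avoids $L\cup Z$. A piece that contains a vertex of $N(D)$
therefore lies in $R$, whereas $y\notin R\cup L\cup Z\supseteq N[R]$.
\end{proof}

\subsection{The anchor of a PMC}\label{sec:anchor}

We define a chain
$\emptyset=L_0\subsetneq L_1\subsetneq\dots\subsetneq L_{\ell+1}=\Omega$.
Suppose that $L_i\ne\Omega$. By the pair condition, one component $C_i$ of
$G-L_i$ contains all of $\Omega\setminus L_i$. Let $r_i$ be the first vertex of
$C_i$. If $r_i\in\Omega$, put $L_{i+1}=L_i\cup\{r_i\}$. Otherwise, let $D_i$ be
the region containing $r_i$ and put $L_{i+1}=L_i\cup N(D_i)$. This set is larger
than $L_i$, because $D_i$ is a proper subset of the connected set $C_i$. The
\emph{anchor} of $\Omega$ is the first vertex of $\Omega\setminus L_\ell$. It
depends only on $G$ and $\Omega$.

\begin{lemma}\label{lem:anchor}
Given $I$ and the anchor $y$, with $O(k)$ insertions and questions we can reach
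a pair $(K,U)$ such that $I\cup\{y\}\subseteq K$ and every hidden vertex $x$
satisfies
\begin{equation}\label{eq:good}
 \sigma(x)\ne\emptyset,\qquad\text{and}\qquad
 \sigma(x)=\{D\}\ \Longrightarrow\ K\not\subseteq N(D).
\end{equation}
\end{lemma}
\begin{proof}
Insert $y$ and the vertices of $I$. We then follow the chain, keeping $L_i$
known and contained in $K$. In iteration $i$ we compute $C_i$ as the component
of $G-L_i$ containing $y$, and insert $r_i$. We ask whether $i=\ell$, and stop
if so. Suppose that $i<\ell$, so that $y\notin L_{i+1}$. If $r_i\in K$, we know
$L_{i+1}$ and continue. Otherwise we shield $D_i$ from $y$ by
Lemma~\ref{lem:shield} with $L=L_i$, and ask whether $N(D_i)\subseteq K$. If
not, we stop. If so, $D_i$ is the component of $G-K$ containing $r_i$, so we
know $L_{i+1}$ and continue. Apart from the questions asked by \Insert,
iteration $i$ uses $O(|L_{i+1}\setminus L_i|)$ questions and insertions. These
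sum to $O(k)$.

Suppose that we stop because $i=\ell$. If $r_\ell\in\Omega$, nothing is hidden.
Otherwise every hidden vertex is adjacent to the open region $D_\ell$. Since
$D_\ell$ is not full, it misses a vertex of $K$, and \eqref{eq:good} holds.

Suppose instead that we stop because the open region $B=D_i$ has a hidden
neighbor $x_0$, in a piece $Q_0$. Since $B$ is shielded from $y$, we have
$y\notin N[Q_0]$. By Lemma~\ref{lem:sigma}, $\sigma(x_0)=\{B,E\}$ for a region
$E\ne B$ adjacent to $y$. For every hidden $x$, the set $\sigma(x)$ meets
$\{B,E\}$. If $x\notin Q_0$, this is Lemma~\ref{lem:sigma}(2). If $x\in Q_0$,
then $\sigma(x)\subseteq\{B,E\}$ by (1), and $\sigma(x)\ne\emptyset$ by (2)
applied to $y$.

Assume now that $\sigma(x)=\{D\}$ and $K\subseteq N(D)$. As $y\notin N(B)$, we
have $D=E$. Since $E$ is not full, there is $x'\in\Omega\setminus N(E)$. This
vertex is hidden, so $B\in\sigma(x')$. The sets $\sigma(x)$ and $\sigma(x')$ are
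disjoint, so $x$ and $x'$ lie in the same piece $Q$. The two hubs adjacent to
$Q$ then lie in $E$ and $B$, whence $\sigma(x')=\{B\}$. The shield gives
$y\notin N[Q]$, so Lemma~\ref{lem:sigma}(2) for $x'$ gives $y\in N(B)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twosided}]
Apply Lemma~\ref{lem:anchor}, and consider the regions $D$ such that
$\sigma(x)=\{D\}$ for some hidden $x$. By Lemma~\ref{lem:sigma}(2), hidden
vertices that witness different such regions lie in the same piece. So there are
at most two such regions. For each of them, ask for a hub in $D$ and for a
vertex $y_D\in K\setminus N(D)$, which exists by~\eqref{eq:good}. Then shield
each $D$ from $y_D$ by Lemma~\ref{lem:shield} with $L=\emptyset$.

Let $x$ be still hidden, and suppose that previously $\sigma(x)=\{D\}$. The
piece of $x$ is not adjacent to $y_D$. By Lemma~\ref{lem:sigma}(2), $\sigma(x)$
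now contains a region adjacent to $y_D$, which differs from $D$. Hence $(K,U)$
is two-sided.

Finally, ask whether hidden vertices exist and all have the same set
$\sigma(x)$. If so, a region $E$ in this set is adjacent to all hidden vertices,
so it misses a vertex of $K$. Ask for such a vertex and for a hub in $E$, and
apply Lemma~\ref{lem:shield} once more. We have made $O(k)$ insertions, so
\Insert{} has asked $O(k)$ questions. The time bound follows from
Lemma~\ref{lem:important} and Theorem~\ref{thm:insert}.
\end{proof}

\section{Replacing the hidden vertices}\label{sec:exchange}

The hidden vertices cannot in general be identified with $O(k)$ questions: each
may lie anywhere on a long path. We replace them instead.

\begin{theorem}\label{thm:exchange}
From the outcome of Theorem~\ref{thm:twosided}, with $O(k)$ further questions
and in time $2^{O(k)}(n+m)$, we can find a PMC $\Omega'$ such that
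$K\subseteq\Omega'$, $|\Omega'|\le|\Omega|$, and $\Omega'\cap O=\emptyset$.
\end{theorem}

Let $Q_1,\dots,Q_p$ be the pieces that meet $\Omega$, and put
$X_i=\Omega\cap Q_i$. By Lemma~\ref{lem:sigma}, each $Q_i$ is adjacent to
exactly two hubs. They lie in different regions, and both regions are adjacent
to every vertex of $X_i$. We call these two regions the \emph{sides} of $Q_i$.
Any two of the pieces $Q_i$ have a common side.

\subsection{Orienting the pieces and protecting connected sets}

\begin{lemma}\label{lem:pieces}
For a two-sided pair with $O(k)$ hubs, $O(k)$ questions suffice to find the
pieces that meet $\Omega$ and, for every open region $D$, a connected subset of
$D$ that contains $U\cap D$.
\end{lemma}
\begin{proof}
Start with each hub in a group of its own, and scan the pieces that are adjacent
to two hubs. If these hubs are in the same group, skip the piece. Otherwise ask
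whether it meets $\Omega$. If it does not, unite the two groups and add the
piece to the union. Each group is a connected subset of a region, so no piece
that meets $\Omega$ is skipped. There are at most $k$ positive answers, and
fewer negative answers than hubs.

A path within a region passes from one hub to the next through a piece whose two
hubs lie in that region. Such a piece does not meet $\Omega$. Hence all hubs of
a region end in the same group.
\end{proof}

Apply Lemma~\ref{lem:pieces}. If $p=0$, then $K=\Omega$ and we return $K$. So
assume that $p\ge1$. We now know which hubs lie in a common region. We name the
sides of each $Q_i$ as $B_i$ and $E_i$ in such a way that:
\begin{enumerate}[label=(O\arabic*)]
\item at most three different regions occur among $B_1,\dots,B_p$;
\item if a region $D$ is a side of every $Q_i$, then either $D=B_i$ for all $i$,
or $D$ is shielded from a vertex of $K$.
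\end{enumerate}
This is possible because the pairs of sides intersect one another. If they are
all equal, let every $E_i$ be the shielded region of
Theorem~\ref{thm:twosided}. If they are not all equal but have a common region,
this region is unique, and we take it as every $B_i$. Otherwise the pairs form a
triangle on three regions, and any naming works. We call $B_1,\dots,B_p$ the
\emph{shrinking} regions.

\begin{lemma}\label{lem:protect}
For a shrinking region $B$, with $O(k)$ questions we can find a connected set
$T_B$ such that $U\cap B\subseteq T_B\subseteq B$ and
$N(B)\cap K\subseteq N(T_B)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:contacts} gives a set $A\subseteq B$ of size $O(k)$ with
$N(B)\cap K\subseteq N(A)$. Make a copy of the structure of
Theorem~\ref{thm:insert}, and insert the vertices of $A$ into the copy. The copy
is still two-sided and has $O(k)$ hubs. Applying Lemma~\ref{lem:pieces} to it
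gives a connected subset of $B$ that contains $A$ and $U\cap B$.
\end{proof}

The copies are then discarded, so $K$, $U$, and the pieces $Q_i$ are unchanged.

\subsection{The replacement and its guarantee}

Let $H_i^B\subseteq B_i$ and $H_i^E\subseteq E_i$ be the hubs adjacent to $Q_i$,
and put $G_i=G[Q_i\cup H_i^B\cup H_i^E]$. Each of the sets $B_i$, $E_i$, and
$T_{B_i}$ has a connected intersection with $V(G_i)$. Indeed, a path inside one
of these sets can leave $Q_i$ only by entering the one hub of $G_i$ that the set
contains. Put $T_i=T_{B_i}\cap V(G_i)$. Then $X_i$ is a minimal
$H_i^E,T_i$-separator of $G_i$, with full components $E_i\cap V(G_i)$ and
$B_i\cap V(G_i)$.

Ask for $|X_i|$ and apply Lemma~\ref{lem:important} to $G_i$, with $S=H_i^E$,
$T=T_i$, $c=|X_i|$, and excluded set $O\cap V(G_i)$. Ask for a listed separator
$X_i'$ that the lemma guarantees for $X_i$. This takes $O(|X_i|)$ questions,
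hence $O(k)$ over all $i$. We return
\[
 \Omega'=K\cup X'_1\cup\dots\cup X'_p .
\]
Clearly $|\Omega'|\le|\Omega|$ and $\Omega'\cap O=\emptyset$. It remains to show
that $\Omega'$ is a PMC.

Each $X'_i$ is a subset of $Q_i$, and is nonempty because $G_i$ is connected.
Let $E_i'$ and $B_i'$ be the full components of $G_i-X_i'$ that contain $H_i^E$
and $T_i$, respectively. Then
\begin{equation}\label{eq:push}
 X_i\subseteq E_i'\cup X_i',\qquad
 B_i'\subseteq B_i,\qquad
 X_i'\subseteq X_i\cup(B_i\setminus T_{B_i}).
\end{equation}
The first inclusion holds because $E'_i$ contains $E_i\cap V(G_i)$. It shows
that the connected set $B_i'$ avoids $X_i$, which gives the second. The third
follows because $X'_i$ is the neighborhood of $B'_i$ in $G_i$.

By~\eqref{eq:push}, $\Omega'$ avoids $T_D$ when $D$ is a shrinking region, and
avoids all of $D$ when $D$ is any other region. Let $D^*$ be the component of
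$G-\Omega'$ that contains $T_D$ or $D$, respectively. Then
\begin{equation}\label{eq:star}
 U\cap D\subseteq D^*,\qquad
 N(D)\cap K\subseteq N(D^*),\qquad
 X_i'\subseteq N(B_i^*)\cap N(E_i^*).
\end{equation}

\begin{lemma}\label{lem:pair}
The set $\Omega'$ satisfies the pair condition.
\end{lemma}
\begin{proof}
Two nonadjacent vertices of $K$ are adjacent to a common region $D$, and hence
to $D^*$. A vertex of $X_i'$ and a vertex of $X_j'$, where possibly $i=j$, are
both adjacent to $D^*$ for a common side $D$ of $Q_i$ and $Q_j$.

Now let $x'\in X_i'$ and $u\in K$. If $u$ is adjacent to $B_i$ or $E_i$, then
\eqref{eq:star} applies. Otherwise, for every $x\in X_i$, the pair condition for
$\Omega$ gives an $x,u$-path that is an edge or passes through a region outside
$\sigma(x)$. Such a region is not open, so it is not shrinking. The interior of
the path therefore avoids $\Omega'$. If $x'\in X_i$, take $x=x'$. If not, then
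$|X_i'|\le|X_i|$ lets us take $x\in X_i\setminus X_i'$. By~\eqref{eq:push},
$x\in E_i'\subseteq E_i^*$. So $u$ is adjacent to $E_i^*$, and so is $x'$.
\end{proof}

\begin{lemma}\label{lem:nofull}
The graph $G-\Omega'$ has no full component.
\end{lemma}
\begin{proof}
We first show that every open region $D$ satisfies
\begin{equation}\label{eq:growth}
 D^*\subseteq D\cup\bigcup_{i:\,E_i=D}Q_i .
\end{equation}
Follow a path of $G-\Omega'$ that starts in a hub of $D$. It alternates between
hubs and pieces. Suppose that it enters a piece $Q$ from a hub of $D$. If $Q$
does not meet $\Omega$, then $Q$ and its adjacent hubs lie in $D$. If $Q=Q_i$,
then $D$ is a side of $Q_i$, and the path can leave $Q_i$ only into the hub from
which it came, since $X_i'$ separates the two hubs in $G_i$. If moreover
$D=B_i$, then this part of the path lies in $B_i'\subseteq D$. This
proves~\eqref{eq:growth}.

Assume that $F$ is a full component of $G-\Omega'$. Suppose first that $F$ meets
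$U$, so that $F=D^*$ for an open region $D$. For each $i$, the set $F$ is
adjacent to a vertex of $Q_i$, and therefore contains a hub adjacent to $Q_i$.
By~\eqref{eq:growth} this hub lies in $D$. Thus $D$ is a side of every $Q_i$,
and is adjacent to all hidden vertices. We apply (O2). If $D=B_i$ for all $i$,
then $F\subseteq D$, so $K\subseteq N(D)$ and $D$ is full for $\Omega$, which is
impossible. If $D$ is shielded from $u\in K$, then $u$ is adjacent neither to
$D$ nor to any $Q_i$. By~\eqref{eq:growth}, $u\notin N(F)$, again a
contradiction.

Suppose now that $F$ avoids $U$. Then $F$ lies in one piece, and this piece
contains every $X_i'$. So $p=1$. The connected set $E_1'$ meets $U$, so it is
disjoint from $F$, and by~\eqref{eq:push} $F$ avoids $X_1$. Hence $F$ lies in a
region $D$, and $K\subseteq N(D)$. As $B_1$ is adjacent to all of $X_1$ and is
not full, $D\ne B_1$. Therefore $X_1'\subseteq N(F)$ avoids $B_1$, and
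\eqref{eq:push} gives $X_1'\subseteq X_1$. Since $X_1$ is a minimal separator,
$X_1'=X_1$. Then $\Omega'=\Omega$, which has no full component.
\end{proof}

By Lemmas~\ref{lem:pmc}, \ref{lem:pair}, and~\ref{lem:nofull}, $\Omega'$ is a
PMC. By (O1), Lemma~\ref{lem:protect} was applied at most three times, so $O(k)$
questions were asked. The time bound follows from Theorem~\ref{thm:insert} and
Lemmas~\ref{lem:important} and~\ref{lem:contacts}. This proves
Theorem~\ref{thm:exchange}.

\section{Solving \Extend}\label{sec:search}

\begin{theorem}\label{thm:search}
There is a deterministic algorithm $\Search(y,I,O)$ that runs in time
$2^{O(k)}(n+m)$ and returns either \texttt{No} or a solution containing $y$. It
returns a solution whenever some solution has anchor $y$.
\end{theorem}
\begin{proof}
Consider the procedure of Theorem~\ref{thm:twosided} followed by that of
Theorem~\ref{thm:exchange}. There is a constant $c$ with the following property.
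If a solution $\Omega$ has anchor $y$ and all questions are answered truthfully
for $\Omega$, then the procedure asks at most $ck$ questions, takes at most
$2^{ck}(n+m)$ time, and returns a solution containing $y$.

We run the procedure once for each string of $ck$ bits, reading the answers from
the string. A run is abandoned if it exceeds either bound or reaches an
instruction that cannot be carried out. For each returned set we check that it
has size at most $k$, contains $I\cup\{y\}$, avoids $O$, and satisfies
Lemma~\ref{lem:pmc}. We return the first set that passes, and \texttt{No} if
none does.
\end{proof}

After Lemma~\ref{lem:sparse} has been applied, $m\le(k+1)n$, and anchors are
taken in the sparsified graph. One call to \Search{} then takes time
$2^{O(k)}n$, and the $n$ calls that solve \Extend{} take time $2^{O(k)}n^2$.
Together with the enumeration scheme of Section~\ref{sec:intro}, this completes
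the proof of Theorem~\ref{thm:main}.

\section{Lower bounds}\label{sec:lower}

Extending a vertex set to a PMC is known to be NP-complete~\cite{bls}. We
include a short reduction in order to bound its size. Its layered shape
resembles the gadget of Korhonen~\cite{korhonen} for minimal separators.

\begin{theorem}\label{thm:lower}
If \Extend{} can be solved in time $f(k)n^{O(1)}$ for a nondecreasing function
$f$, then satisfiability of CNF formulas with $s$ variables and clauses in total
can be decided in time $f(3s+2)s^{O(1)}$. Moreover, every deterministic
algorithm for \Extend{} on adjacency matrices reads $\Omega(n^2)$ entries in the
worst case, even when $k=1$ and $I=O=\emptyset$.
\end{theorem}
\begin{proof}
We may assume that the formula has a clause. Write each clause as $C^+\vee C^-$,
its positive and negative parts, and replace it by
$(C^+\vee w)\wedge(C^-\vee\bar w)$ with a new variable $w$. Every clause is now
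positive or negative, and there are at most $3s$ variables and clauses.

Start with a path $a',a,b,b'$. For each variable $x$, add two vertices forming a
path $a',x,\bar x,b'$. For each clause, add a vertex adjacent to its literals,
and also to $b'$ if the clause is positive and to $a'$ if it is negative. Let
$I$ consist of $a$, $b$, and the clause vertices, let $O=\emptyset$, and let $k$
be $|I|$ plus the number of variables. Then $k\le3s+2$ and $n=O(s)$.

Given a satisfying assignment, let $\Omega$ consist of $I$ and the false
literals. The graph $G-\Omega$ has two components: $a'$ with the true positive
literals, and $b'$ with the true negative literals. Their neighborhoods are
$\Omega\setminus\{b\}$ and $\Omega\setminus\{a\}$. Since $ab$ is an edge,
$\Omega$ is a solution.

Conversely, let $\Omega$ be a solution. The only neighbors of $a$ are $a'$ and
$b$. So the pair condition shows that $a'\notin\Omega$, and that the component
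$A$ of $a'$ is adjacent to every vertex of $\Omega\setminus\{b\}$. Likewise the
component $B$ of $b'$ is adjacent to every vertex of $\Omega\setminus\{a\}$. As
no component is full, $A\ne B$. Make $x$ true if and only if $x\notin\Omega$. A
positive clause has a neighbor in $A$, which is a true literal. A negative
clause has a neighbor $\bar x\in B$, and then $A\ne B$ forces $x\in\Omega$. So
the formula is satisfied.

For the second statement, note that the PMCs of size one are the isolated
vertices. Let an adversary report a pair as an edge exactly when it is the last
unread pair at one of its two vertices. Then no vertex is ever known to be
isolated. To conclude that none is, the algorithm must see at least $n/2$ edges,
and hence must read all pairs at $n/2$ or more vertices. These are at least
$n(n-1)/4$ pairs.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{bls}
Berg\'e, Limouzy, and Schivre. Work on output-linear enumeration of potential
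maximal cliques, 2026. Cited as reported in~\cite{kenig}.

\bibitem{bt}
V.~Bouchitt\'e and I.~Todinca. Treewidth and minimum fill-in: Grouping the
minimal separators. \emph{SIAM J. Comput.}, 31(1):212--232, 2001.

\bibitem{cll}
J.~Chen, Y.~Liu, and S.~Lu. An improved parameterized algorithm for the minimum
node multiway cut problem. \emph{Algorithmica}, 55(1):1--13, 2009.

\bibitem{book}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk,
M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{ftv}
F.~V. Fomin, I.~Todinca, and Y.~Villanger. Large induced subgraphs via
triangulations and CMSO. \emph{SIAM J. Comput.}, 44(1):54--87, 2015.

\bibitem{fv}
F.~V. Fomin and Y.~Villanger. Treewidth computation and extremal combinatorics.
\emph{Combinatorica}, 32(3):289--308, 2012.

\bibitem{kenigcp}
B.~Kenig. Connectivity-preserving important separators: A framework for
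cut-uncut problems. arXiv:2511.15849, 2025.

\bibitem{kenig}
B.~Kenig. Enumerating small potential maximal cliques with fixed-parameter
delay. arXiv:2610.24856, 2026.

\bibitem{kkpw}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om. Flow-augmentation II:
Undirected graphs. \emph{ACM Trans. Algorithms}, 20(2), 2024.

\bibitem{korhonen}
T.~Korhonen. Listing small minimal separators of a graph. arXiv:2012.09153,
2020.

\bibitem{kbj}
T.~Korhonen, J.~Berg, and M.~J\"arvisalo. Enumerating potential maximal cliques
via SAT and ASP. In \emph{Proc. IJCAI}, 2019.

\bibitem{kumabe}
S.~Kumabe. Single-exponential FPT algorithms for Minimum Bisection and Matching
Cut via a new unbreakable decomposition. arXiv:2611.05982, 2026.

\bibitem{lawler}
E.~L. Lawler. A procedure for computing the $K$ best solutions to discrete
optimization problems and its application to the shortest path problem.
\emph{Management Sci.}, 18(7):401--405, 1972.

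\bibitem{marx}
D.~Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.},
351(3):394--406, 2006.

\bibitem{mor}
D.~Marx, B.~O'Sullivan, and I.~Razgon. Finding small separators in linear time
via treewidth reduction. \emph{ACM Trans. Algorithms}, 9(4), 2013.

\bibitem{murty}
K.~G. Murty. An algorithm for ranking all the assignments in order of increasing
cost. \emph{Oper. Res.}, 16(3):682--687, 1968.

\bibitem{ni}
H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse
$k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica},
7:583--596, 1992.
\end{thebibliography}

\end{document}
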